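# A short proof that the permuted random walk has linear hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Peres proved that simple random walk on $\{-n,\dots,n\}$, composed with a uniformly random permutation, has all expected hitting times $O(n)$ with high probability. We prove this from first principles in about a page. A single union bound over cuts gives expansion, and a single extremal set then bounds the hitting times. No mixing or spectral estimate is used. The same two lemmas show that the expected exit time is typically $(1+o(1))n$.

## 1. Introduction

Let $n\ge1$, $V=\{-n,\dots,n\}$ and $N=2n+1$. Write $x\sim z$ if $|x-z|=1$ or $x=z\in\{-n,n\}$. This is the path with a loop at each end, so every point has exactly two neighbours.

Given a permutation $\sigma$ of $V$, the *permuted walk* moves from $x$ to $\sigma(z)$, where $z$ is a uniformly chosen neighbour of $x$. Let $\tau_y$ and $\tau_D$ be the hitting times of a point $y$ and a set $D$. We write $\mathbb E^\sigma_x$ for expectation over the walk started at $x$, with $\sigma$ fixed.

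**Theorem 1** (Ganguly–Peres [GP, Theorem 1], with explicit constants). *If $\sigma$ is a uniformly random permutation, then with probability $1-O(n^{-7})$,*
$$\max_{x,y\in V}\mathbb E^\sigma_x\tau_y<2^{19}\,n .$$

### Previous work

Pymar and Sousi [PS] proved the sharp bound $N(N-1)$ on the expected hitting times, valid for every $\sigma$. Ganguly and Peres [GP] obtained the linear bound for typical $\sigma$ in two stages.

1. *Expansion.* They split each set into runs of even and of odd numbers, and count the sets with few runs. They show that the neighbourhood of such a set is likely to have many runs. They deduce that the square of the transition graph expands, and transfer this to the graph itself.
2. *Hitting times.* They pass to the lazy walk and quote an $L^\infty$ mixing theorem for expanders. They then bound the Green function above and below, apply the second moment method, and restart the walk.

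Chatterjee and Diaconis [CD] extended the two-step expansion argument to a general class of chains with positive holding probabilities. For randomly permuted chains, Bordenave, Qiu and Zhang [BQZ] bounded the second eigenvalue, and Ben-Hamou and Peres [BP] proved cutoff. These three papers concern mixing, and their arguments are longer.

The shortest route to Theorem 1 that I know from the literature keeps stage 1 of [GP] and replaces stage 2 by Cheeger's inequality, in the nonreversible form stated in [C].

### What is new

The contribution is the proof. It keeps the plan of [GP], expansion followed by a deterministic estimate, but needs none of the steps listed above.

* **Expansion (Lemma 1).** We label the edges of the transition graph in a way that does not depend on $\sigma$. The labels in the cut of a set $A$, together with one bit, determine *both* $A$ and $\sigma^{-1}(A)$. One-step expansion then follows from the single sum $\sum_k\binom{2N}{k}/\binom N{8k}$.
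* **Hitting times (Lemma 2).** We sum the first-step equation over one extremal set. The statement of this lemma is a known consequence of Cheeger's inequality. The direct proof given here removes the need for that inequality or any mixing theorem.

The idea that few sets have a small boundary is already central in [GP] and [CD]. The use of the loop to connect the two parity classes comes from the irreducibility proof in [PS]. Comparing set sums with $\sqrt{|A|}$ and using concavity is the idea of Lovász and Simonovits [LS]; see also [MP] and [ACL].

Section 2 is the complete proof of Theorem 1. Section 3 is a supplement that sharpens the linear lower bound of [GP] to an asymptotic formula.

## 2. Proof of Theorem 1

For each of the $2N$ ordered pairs $(x,z)$ with $x\sim z$, draw an arrow from $x$ to $\sigma(z)$ and label it $(x,z)$. Every point has two outgoing and two incoming arrows. Hence the transition matrix $Q$ of the walk is doubly stochastic.

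For $A\subseteq V$, let $\partial A$ be the set of arrows with exactly one end in $A$. Call $\sigma$ *expanding* if
$$|\partial A|\ge |A|/8\qquad\text{whenever } |A|\le n .$$
For $f:V\to\mathbb R$, write $f(A)=\sum_{v\in A}f(v)$ and $\|f\|^2=\sum_{v\in V}f(v)^2$.

**Lemma 1.** *The walk is irreducible for every $\sigma$. A uniformly random $\sigma$ is expanding with probability $1-O(n^{-7})$.*

*Proof.* For $A,B\subseteq V$, put
$$F(A,B)=\{(x,z):\ x\sim z,\ \ \mathbf 1_A(x)\ne \mathbf 1_B(z)\}.$$
This definition does not involve $\sigma$. The set of labels of $\partial A$ is $F(A,\sigma^{-1}(A))$.

*Each set $F$ arises from at most two pairs $(A,B)$.* Indeed, if $F$ is known and $x\sim z$, then each of the bits $\mathbf 1_A(x)$ and $\mathbf 1_B(z)$ determines the other. So $\mathbf 1_A(n)$ determines $\mathbf 1_B(n)$, because $n\sim n$. These two bits determine the two bits at $n-1$, and so on down to $-n$.

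In particular, $F=\emptyset$ arises only from $(\emptyset,\emptyset)$ and $(V,V)$. So $\partial A\neq\emptyset$ for every nonempty proper subset $A$. As many arrows leave $A$ as enter it, so some arrow leaves $A$. This proves irreducibility.

If $\sigma$ is not expanding, then $\sigma(B)=A$ for some pair with $|F(A,B)|=k\ge1$ and $8k\le|A|=|B|\le n$. For each $k$ there are at most $2\binom{2N}k$ such pairs. Each satisfies $\sigma(B)=A$ with probability $1/\binom N{|A|}\le1/\binom N{8k}$. Using $(a/b)^b\le\binom ab\le(ea/b)^b$ and $16k<N$, we get
$$\frac{\binom{2N}k}{\binom N{8k}}\le\Big(\frac{2eN}k\Big)^k\Big(\frac{8k}N\Big)^{8k}=\Big[\frac e8\Big(\frac{16k}N\Big)^7\Big]^k\le 2^{-k}\Big(\frac{16k}N\Big)^7 .$$
The sum over $k$ is $O(N^{-7})$. ∎

**Lemma 2.** *If $\sigma$ is expanding, then every $f:V\to\mathbb R$ satisfies*
$$\max f-\min f\le2^{17}\,\|f-Qf\| .$$

*Proof.* We may assume that $f$ is not constant and, after subtracting its mean, that $f(V)=0$. Put $g=f-Qf$ and
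$$K=\max_{S\ne\emptyset}\frac{|f(S)|}{\sqrt{|S|}} .$$
Taking singletons gives $|f|\le K$, so it suffices to show that $K\le2^{16}\|g\|$.

Let $A$ attain the maximum, and put $m=|A|$. Since $f(V\setminus A)=-f(A)\neq0$, the set $A$ is no larger than its complement. Thus $m\le n$. Define
$$w(v)=\mathbf 1_A(v)+\#\{\text{arrows from $A$ to $v$}\}\in\{0,1,2,3\}.$$
For $j=1,2,3$, let $S_j=\{v:w(v)\ge j\}$ and $a_j=\sqrt{|S_j|/m}$. Since $w(V)=3m$, we have $a_1^2+a_2^2+a_3^2=3$. Moreover,
$$\sum_{j=1}^3f(S_j)=\sum_v w(v)f(v)=f(A)+2(Qf)(A)=3f(A)-2g(A).$$
Here $|f(A)|=K\sqrt m$, while $|f(S_j)|\le Ka_j\sqrt m$ and $|g(A)|\le\|g\|\sqrt m$. Therefore
$$2\|g\|\ \ge\ K\,(3-a_1-a_2-a_3)\ =\ \frac K2\sum_{j=1}^3(a_j-1)^2. \tag{1}$$

The head $v$ of any arrow in $\partial A$, whether it enters or leaves $A$, has $1\le w(v)\le2$. So it lies in $S_1\setminus S_3$. Each point is the head of two arrows, and hence
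$$a_1^2-a_3^2\ge\frac{|\partial A|}{2m}\ge\frac1{16}.$$
Since $a_1+a_3\le4$, this gives $a_1-a_3\ge2^{-6}$. So $a_1$ or $a_3$ differs from $1$ by at least $2^{-7}$, and (1) gives $K\le2^{16}\|g\|$. ∎

**Proof of Theorem 1.** By Lemma 1, we may assume that $\sigma$ is expanding. Fix any $y$ and put $h(x)=\mathbb E^\sigma_x\tau_y$, which is finite by irreducibility.

Conditioning on the first step gives $h-Qh=1$ away from $y$. Since $Q$ is doubly stochastic, $h-Qh$ sums to zero, so its value at $y$ is $1-N$. Hence $\|h-Qh\|^2=N(N-1)$. As $h(y)=0$, Lemma 2 gives
$$\max_x h(x)<2^{17}N<2^{19}n. \qquad ∎$$

## 3. Supplement: the matching lower bound

Ganguly and Peres also prove a linear lower bound for a fixed pair of distinct points. They remark that it extends to the exit time $\tau_{\{-n,n\}}$. The two lemmas above give both statements with the exact leading constant.

**Theorem 2.** *Fix $r\ge1$. Let $D\subset V$ with $|D|=r$ and $x\in V\setminus D$ be deterministic, and let $\sigma$ be uniformly random. With probability $1-O(n^{-1/2})$,*
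$$\mathbb E^\sigma_x\tau_D=\frac{2n}r+O\Big(\frac n{\sqrt{\log n}}\Big).$$
*The implied constants depend only on $r$.*

Thus, with high probability, $\mathbb E^\sigma_x\tau_y=(2+o(1))n$ for given $x\ne y$. Likewise, $\mathbb E^\sigma_x\tau_{\{-n,n\}}=(1+o(1))n$ for a given interior point $x$.

*Proof.* Let $n$ be large and put $T=\lfloor\frac12\log_2N\rfloor$. Reveal the values of $\sigma$ one at a time, as they are needed to follow all directed paths of length at most $T$ from $D\cup\{x\}$. At most $R=(r+1)2^{T+1}=O(\sqrt N)$ values are revealed. Given the past, each lies in $D$ with probability at most $r/(N-R)$. Together with Lemma 1, this shows that with probability $1-O(n^{-1/2})$ the permutation is expanding and
$$\text{no directed path of length $1,\dots,T$ leads from $D\cup\{x\}$ to $D$.} \tag{2}$$
Fix such a $\sigma$.

Put $h(v)=\mathbb E^\sigma_v\tau_D$ and $c=1+Qh-h$. Then $c=0$ off $D$, $c\ge0$ on $D$, and $c(V)=N$. Define
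$$M=\frac1T\sum_{s=1}^TQ^s,\qquad f=Mh .$$
By (2), the walk visits $D$ at most once during the times $1,\dots,T$, wherever it starts. Hence $0\le Mc\le N/T$. Also $(Mc)(V)=N$, so
$$\|f-Qf\|^2=\|1-Mc\|^2=\|Mc\|^2-N\le N^2/T. \tag{3}$$

Iterating $Qh=h-1+c$ gives $Q^sh=h-s+\sum_{t=0}^{s-1}Q^tc$. For $v\in D\cup\{x\}$ and $1\le t\le T$, (2) gives $Q^tc(v)=0$. So for these $v$,
$$f(v)=h(v)+c(v)-\frac{T+1}2 .$$
In particular, $f(x)-f(y)=h(x)-c(y)$ for each $y\in D$. By Lemma 2 and (3),
$$|h(x)-c(y)|\le2^{17}N/\sqrt T\qquad(y\in D).$$
The average of $c$ over $D$ is $N/r$. Therefore $|h(x)-N/r|\le2^{17}N/\sqrt T$. ∎

## References

[ACL] R. Andersen, F. Chung and K. Lang, *Local graph partitioning using PageRank vectors*, Proc. 47th IEEE FOCS (2006).

[BP] A. Ben-Hamou and Y. Peres, *Cutoff for permuted Markov chains*, Ann. Inst. Henri Poincaré Probab. Stat. 59 (2023); arXiv:2104.03568.

[BQZ] C. Bordenave, Y. Qiu and Y. Zhang, *Spectral gap of sparse bistochastic matrices with exchangeable rows*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020).

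[C] S. Chatterjee, *Spectral gap of nonreversible Markov chains*, arXiv:2310.10876.

[CD] S. Chatterjee and P. Diaconis, *Speeding up Markov chains with deterministic jumps*, Probab. Theory Related Fields 178 (2020); arXiv:2004.11491.

[GP] S. Ganguly and Y. Peres, *Permuted random walk exits typically in linear time*, arXiv:1405.3290 (2014).

[LS] L. Lovász and M. Simonovits, *The mixing rate of Markov chains, an isoperimetric inequality, and computing the volume*, Proc. 31st IEEE FOCS (1990).

[MP] B. Morris and Y. Peres, *Evolving sets, mixing and heat kernel bounds*, Probab. Theory Related Fields 133 (2005).

[PS] R. Pymar and P. Sousi, *A permuted random walk exits faster*, ALEA Lat. Am. J. Probab. Math. Stat. 11 (2014), 185–195.
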